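# A case-free proof of the Chan–Ingalls correspondence for orders of finite representation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Ingalls connected the two classifications of two-dimensional orders of finite representation type. They did so by computing, family by family, the Schur multiplier, twisted McKay quivers and ramification of every finite subgroup of $\mathrm{GL}_2$. We obtain all three from one invariant rational function $F$. Its orders of vanishing give the ramification. Writing $F$ as a norm gives every central extension and its McKay quiver. We also give short proofs of their results on smooth centres and noncommutative plane curves.

Throughout, $k$ is algebraically closed of characteristic zero, and "reflection" means pseudo-reflection.

## 1. Known results and what is new

Two-dimensional complete local orders of finite representation type were classified by Artin [A], for maximal orders, in terms of ramification data. Reiten and Van den Bergh [RV] classified them by their Auslander–Reiten (AR) quivers, which have the form $\mathbb Z\Delta/\langle\rho\rangle$ with $\Delta$ extended Dynkin.

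Every such normal order is reflexive Morita equivalent to a crossed product $k[[x,y]]*_\eta G$, where $G\subset\mathrm{GL}_2$ is finite and $\eta\in H^2(G,k^*)$ [RV, Theorem 5.6]. Its AR quiver is the twisted McKay quiver $\mathrm{McK}_\eta(G)$ [CHI, Proposition 4.5].

Starting from these two facts, Chan and Ingalls [CI] connect the classifications. Their main result determines, for every $G$:

* the group $H^2(G,k^*)$ and its central extensions;
* $\Delta$ and $\rho$ for every $\eta$, extending the untwisted computation of Auslander and Reiten [AR];
* the reflection subgroup $W$, the group $G/W$, and the ramification curves with their indices.

This is Propositions 5.3 and 6.1–6.3, the tables of §7, and Theorem 8.2 of [CI]. To my knowledge, theirs is the only proof of the whole correspondence. It runs through the Du Val–Coxeter list of subgroups of $\mathrm{GL}_2$. It analyses the Hochschild–Serre differentials $d_2,d_3$ with the diamond lemma, chooses auxiliary subgroups family by family, and uses the Shephard–Todd list for the ramification curves.

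**What is new** is Theorem 2, which gives all three answers by uniform formulas, and its proof in §3. The proof uses neither list and no spectral sequence. Its only case distinction is whether $G/W$ is cyclic. Section 4 translates the formulas into the notation of [CI], and §5 treats the secondary results of [CI]. No result of [CI] is used.

Several ingredients are familiar. The integers $(p_i,b_i)$ below are Seifert invariants, a standard tool for quotient singularities; see [P, IW, ABHW]. The commutator map is the one in Ganea's exact sequence, and our central extension imitates a cyclic algebra. Covering a McKay quiver by that of a group containing all scalars is the idea of [AR]. Induction from a normal subgroup is also used in [CI].

## 2. The statement

Let $V=kx\oplus ky$ and $S=k[x,y]$, and let $G\subset\mathrm{GL}(V)$ be finite. Its scalar subgroup is generated by $z=\zeta\cdot\mathrm{id}$, of order $a$. Its image $\bar G\subset\mathrm{PGL}(V)$ has order $N$. A *form* is a nonzero homogeneous rational function. We identify a line $\ell\subset V$ with a linear form spanning it.

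We use four classical facts.

* **Klein** (see [Sp, Chapter 4]). There are three $\bar G$-orbits $O_1,O_2,O_3$ of lines, containing all lines with nontrivial stabiliser, such that
$$\bar G=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_i^{p_i}=\gamma_1\gamma_2\gamma_3=1\rangle .$$
Here $\gamma_i$ has order $p_i$ and generates the stabiliser of a line in $O_i$. For cyclic $\bar G$ we take $p=(N,N,1)$. The noncyclic groups correspond to the triples with all $p_i\ge2$ that are *Platonic*, meaning $\sum1/p_i>1$. The *ground forms* $X_i=\prod_{\ell\in O_i}\ell$ can be scaled so that
$$X_1^{p_1}+X_2^{p_2}+X_3^{p_3}=0,$$
and $t=X_1^{p_1}/X_2^{p_2}$ is the quotient map $\mathbb P^1\to\mathbb P^1/\bar G$.
* **Schur.** A finite subgroup $\Gamma\subset\mathrm{SL}_2$ has $H^2(\Gamma,k^*)=0$, its Sylow subgroups being cyclic or generalised quaternion.
* **McKay** [M]. The McKay graph $\Delta_H$ of a nontrivial finite subgroup $H\subset\mathrm{SL}_2$ is extended Dynkin.
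* **Chevalley–Shephard–Todd** (see [Sp, Chapter 4]). The invariant ring of a finite linear group is a polynomial ring if and only if the group is generated by reflections.

The inertia group of a line $\ell$ is $I_\ell=\{s\in G:(s-1)V\subset\ell\}$. These groups generate the reflection subgroup $W$. Any $s\in\mathrm{GL}(V)$ with $(s-1)V\subset\ell$ multiplies $\ell$ by $\det s$ and acts trivially on $S/(\ell)$. Hence, for any form $\phi$ that is semi-invariant under $s$,
$$s\phi=(\det s)^{\operatorname{ord}_\ell\phi}\,\phi. \tag{1}$$

**Lemma 1.** *There is a $G$-invariant form*
$$F=X_1^{b_1}X_2^{b_2}X_3^{b_3},\qquad b_i\in\mathbb Z,$$
*of degree $a$, and $k(x,y)^G=k(t,F)$. The group $G$ is the stabiliser of $F$ in $k^*G$. For $\ell\in O_i$, the group $I_\ell$ is cyclic of order $\gcd(p_i,b_i)$.*

*Proof.* The degrees of invariant forms make up a subgroup $m\mathbb Z\subset a\mathbb Z$ with $m>0$. These forms generate $k(x,y)^G$ and are fixed by the scalars $\mu_m$. By Galois theory $\mu_m\subset G$, so $m=a$.

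Choose an invariant $F$ of degree $a$. Each orbit other than the $O_i$ is the zero divisor of some $t-\alpha$. Multiplying $F$ by powers of these functions and a constant gives it the required shape. Every invariant form is a power of $F$ times an element of $k(t)$.

For $c\in k^*$ and $g\in G$, the matrix $cg$ multiplies $F$ by $c^a$. So the stabiliser of $F$ is $G$. Finally, the elements $s\in k^*G$ with $(s-1)V\subset\ell$ map isomorphically onto $\bar G_\ell$, and $\det$ identifies them with $\mu_{p_i}$. By (1), such an $s$ fixes $F$ exactly when $(\det s)^{b_i}=1$. ∎

Call $(p;b)$ a *symbol* of $G$, and put
$$e_i=\gcd(p_i,b_i),\qquad q_i=p_i/e_i,\qquad c_i=b_i/e_i .$$
We may multiply $F$ by any $X_i^{p_i}/X_j^{p_j}$. Thus only the residues $b_i \bmod p_i$ and the degree $a=N\sum b_i/p_i$ matter. For a given $\bar G$, every $b$ with $\sum b_i/p_i>0$ occurs: take the stabiliser of $\prod X_i^{b_i}$ in the preimage of $\bar G$.

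The $e_i$ are the ramification indices of $S/S^G$. They are also those of the order $A=k[[x,y]]*_\eta G$. Indeed, localise at a height one prime of the centre, and let $J$ be the radical of the localisation of $k[[x,y]]$. Then $A/JA$ is semisimple by Maschke's theorem, so the radical of $A$ is $JA$.

Let $\tilde G$ be the central extension of $G$ by $k^*$ with class $\eta$. An *$\eta$-representation* is a representation of $\tilde G$ in which $k^*$ acts by scalar multiplication. The irreducible ones are the vertices of $\mathrm{McK}_\eta(G)$. The arrows are given by decomposing $-\otimes V$, and the translation is $-\otimes\det^{-1}$. Taking commutators of lifts defines a character of $\bar G$,
$$\chi_\eta(g)=\tilde z\tilde g\tilde z^{-1}\tilde g^{-1}=\eta(z,g)/\eta(g,z).$$

For finite $H\subset\mathrm{SL}(V)$ containing $-1$, the translation quiver $\mathbb Z\Delta_H$ has vertices $(n,U)$. Here $n\in\mathbb Z$, and $U$ is an irreducible $H$-module on which $-1$ acts as $(-1)^n$. Each edge joining $U$ and $U'$ gives an arrow $(n,U)\to(n+1,U')$. The translation lowers $n$ by $2$.

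**Theorem 2.** *Let $G$ have symbol $(p;b)$.*

**(a) Multiplier.** *The map $\eta\mapsto(\chi_\eta(\gamma_i))_i$ is an isomorphism*
$$H^2(G,k^*)\;\cong\;\{(\theta_1,\theta_2,\theta_3)\in\mu_{e_1}\times\mu_{e_2}\times\mu_{e_3}:\ \theta_1\theta_2\theta_3=1\}.$$

**(b) Quivers.** *Let $\chi_\eta$ have order $d$ and kernel $K\subset G$, and put $H=k^*K\cap\mathrm{SL}(V)$. Then $d\mid a$. Choose $g\in G$ with $\chi_\eta(g)=\zeta^{a/d}$. There is a $K$-semi-invariant form $f$ with*
$$F=f\cdot g(f)\cdots g^{d-1}(f). \tag{2}$$
*For any such $f$ there is an isomorphism of translation quivers*
$$\mathrm{McK}_\eta(G)\cong\mathbb Z\Delta_H/\langle\rho\rangle,\qquad \rho(n,U)=(n+a/d,\ kf\otimes{}^gU).$$
*Here $kf$ is the one-dimensional module spanned by $f$, and $h$ acts on ${}^gU$ as $g^{-1}hg$ acts on $U$.*

**(c) Ramification.** *Put $Y_i=X_i^{e_i}$. Then $S^W=k[u,v]$ contains the $Y_i$. The ramification data, pulled back to the $(u,v)$-plane, consist of the reduced curves $Y_i=0$ with indices $e_i$. Explicitly:*

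1. *If some $q_i=1$, renumber so that $q_3=1$ and choose $b_3=0$. We may take $u=Y_1$ and $v=Y_2$. The three curves are*
$$u=0,\qquad v=0,\qquad u^{q_1}+v^{q_2}=0,$$
*and*
$$G/W=\{\operatorname{diag}(\alpha,\beta):\ \alpha^{q_1}=\beta^{q_2},\ \alpha^{c_1}\beta^{c_2}=1\}$$
*is cyclic of order $c_1q_2+c_2q_1$.*
2. *If all $q_i\ge2$, then $G/W$ acts linearly on $u,v$, with symbol $(q;c)$ and ground forms $Y_i$.*

## 3. Proof of Theorem 2

### Part (a)

The map $\eta\mapsto\chi_\eta$ is a homomorphism. By the presentation of $\bar G$, we must show that it is injective and that its image consists of the characters satisfying $\chi(\gamma_i)^{e_i}=1$.

*The condition is necessary.* Let $\ell\in O_i$ be fixed by $\gamma_i$. Its stabiliser $G_\ell$ is diagonalisable, so commutators of lifts define an alternating bimultiplicative pairing on $G_\ell$. The quotient $G_\ell/I_\ell\subset\mathrm{GL}(V/\ell)$ is cyclic. Hence $G_\ell$ is generated by two elements, one of order $e_i$. All values of the pairing therefore lie in $\mu_{e_i}$, and $\chi_\eta(\gamma_i)$ is one of them.

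*Injectivity.* Suppose $\chi_\eta=1$, and take an irreducible $\eta$-representation $U$. The element $\tilde z$ is central, so it acts as a scalar. Thus $G\to\mathrm{PGL}(U)$ factors through $\bar G$.

Let $\Gamma\subset\mathrm{SL}(V)$ be the preimage of $\bar G$. By Schur's theorem, $\Gamma\to\mathrm{PGL}(U)$ lifts to a linear representation. In it, $-1$ acts as a scalar $(-1)^n$. Letting scalar matrices $c$ act by $c^n$ extends this representation to $k^*\Gamma\supset G$. So $G\to\mathrm{PGL}(U)$ lifts, and $\eta$ is trivial.

*Surjectivity.* Let $\chi$ satisfy the condition, and let it have order $d$ and kernel $K\subset G$. The order $d_i$ of $\chi(\gamma_i)$ divides $e_i$, hence $b_i$. Let $Z_i$ be the product of the lines in one $K$-orbit in $O_i$, and put
$$f=Z_1^{b_1/d_1}Z_2^{b_2/d_2}Z_3^{b_3/d_3}.$$
The group $G/K$ permutes the $K$-orbits in $O_i$ transitively, with stabilisers of order $d_i$. So the product of the $d$ translates of $Z_i$ is proportional to $X_i^{d_i}$, and the corresponding product for $f$ is proportional to $F$. In particular $\deg f=a/d$, so $d\mid a$. Choose $g$ with $\chi(g)=\zeta^{a/d}$ and rescale $f$ to obtain (2).

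Now let $f$ be any $K$-semi-invariant form satisfying (2), and let $\lambda$ be its character. In the group $k(x,y)^*\rtimes G$, the element $w=fg$ satisfies
$$\kappa w=\lambda(\kappa)\,w\,(g^{-1}\kappa g)\quad(\kappa\in K),\qquad w^d=Fg^d. \tag{3}$$
Let $E$ be the subgroup generated by $w$, $K$ and the constant functions $k^*$. By (3), its elements have the form $cw^j\kappa$, and the kernel of $E\to G$ is the central subgroup $k^*\times F^{\mathbb Z}$. Hence
$$\tilde G=E/F^{\mathbb Z}$$
is a central extension of $G$ by $k^*$. In it, $z\in K$ commutes with $K$, and $zwz^{-1}w^{-1}=\lambda(z)=\zeta^{a/d}=\chi(g)$. So its commutator character is $\chi$. ∎

### Part (b)

By injectivity, the extension just constructed from $\chi_\eta$ has class $\eta$. For a $K$-module $M$, put $\rho M=kf\otimes{}^gM$. Let $\operatorname{Ind}M$ be the $\eta$-representation induced from $k^*\times K$. By (3), $\rho^dM\cong M$ and
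$$(\operatorname{Ind}M)|_K=\bigoplus_{j=0}^{d-1}w^j\otimes M\cong\bigoplus_{j=0}^{d-1}\rho^jM .$$
If $M$ is irreducible, then $z$ acts on these $d$ summands by distinct scalars. By Frobenius reciprocity, induction is therefore a bijection from $\rho$-orbits of irreducible $K$-modules to irreducible $\eta$-representations.

The vertices $(n,U)$ of $\mathbb Z\Delta_H$ are the irreducible rational representations of $k^*H=k^*K$, with a scalar $c$ acting as $c^n$. Call $n$ the degree. The formula $M\mapsto kf\otimes{}^gM$ acts on them as the automorphism $\rho$ in the theorem.

These representations remain irreducible on $K$. Conversely, an irreducible $K$-module has exactly one extension of degree $n$ for each $n$ such that $z$ acts as $\zeta^n$. Its extensions form a single orbit of $\rho^d$, because $\rho^d$ preserves the restriction to $K$ and raises the degree by $a$.

Thus $M\mapsto\operatorname{Ind}(M|_K)$ maps the vertices of $\mathbb Z\Delta_H$ onto those of $\mathrm{McK}_\eta(G)$, and its fibres are the $\rho$-orbits. It commutes with direct sums and with tensoring by $V$ and by $\det$. So it also identifies the arrows and the translations. ∎

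### Part (c)

By (1), each $Y_i$ is $W$-invariant. Also by (1), every $W$-invariant form has order divisible by $e_i$ along each line of $O_i$. So the $Y_i$ are squarefree in $S^W$. They are pairwise coprime, and by Lemma 1 they define the ramification curves, with indices $e_i$. We have
$$Y_1^{q_1}+Y_2^{q_2}+Y_3^{q_3}=0,\qquad t=Y_1^{q_1}/Y_2^{q_2},\qquad F=Y_1^{c_1}Y_2^{c_2}Y_3^{c_3}. \tag{4}$$

*Case 1.* Put $u=Y_1$ and $v=Y_2$. By (4), $k(u,v)$ contains $k(t,F)$, so it is the fixed field of a group $W'$ with $W\subset W'\subset G$. Since $u,v$ are coprime, $S$ is finite over the normal ring $k[u,v]$. Hence $S^{W'}=k[u,v]$, and Chevalley–Shephard–Todd gives $W'=W$.

The group $G/W=\operatorname{Gal}(k(u,v)/k(t,F))$ acts diagonally on the semi-invariants $u,v$. It therefore consists of the diagonal matrices fixing $t=u^{q_1}v^{-q_2}$ and $F=u^{c_1}v^{c_2}$. Its order is the determinant $c_1q_2+c_2q_1$ of these exponents. It is cyclic, because $\alpha=1$ forces $\beta=1$.

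*Case 2.* Write $S^W=k[u,v]$, with $u,v$ homogeneous and spanning a $G$-stable plane. The image $\bar W\subset\bar G$ is the normal closure of the $\gamma_i^{q_i}$. So $\bar G/\bar W$ is the group of the Platonic triple $q$, which is not cyclic.

If $\deg u\ne\deg v$, then $G$ acts diagonally on $u,v$. In that case $\bar G/\bar W$ acts faithfully by scalings on a coordinate $u^i/v^j$ of $\mathbb P^1/\bar W$, and so is cyclic. Hence $\deg u=\deg v$.

Now $t$ is the quotient map for $G/W$ acting on the projective line with coordinates $(u:v)$. By (4), its fibres over $0,\infty,-1$ are the zeros of $Y_1,Y_2,Y_3$, with multiplicities $q_1,q_2,q_3$. So the $Y_i$ are the ground forms of $G/W$. Since $F$ is an invariant form of least positive degree, (4) shows that $(q;c)$ is a symbol. ∎

## 4. Reading off the tables of Chan and Ingalls

Theorem 2 is now proved. This section only changes notation.

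In [CI], a nonabelian group is given as $G=\{c\gamma:\gamma\in G_1,\ c^a=\varphi(\gamma)\}$, where $G_1=k^*G\cap\mathrm{SL}_2$ and $\varphi$ is a character of $G_1$. Choose $\hat\gamma_i\in G_1$ with an eigenvalue $\xi_i$ of order $2p_i$ on a line of $O_i$. Applying (1) to $\xi_i\hat\gamma_i$ and $F$ gives
$$\xi_i^{2b_i}=\xi_i^{a}\varphi(\hat\gamma_i)^{-1}.$$
This gives the third column below, and Theorem 2(a) gives the fourth. We have $a=2m$, except that $a=2m+1$ in type $BT$.

| type | $p$ | $b \bmod p$ | $H^2(G,k^*)$ |
|---|---|---|---|
| $D^m_{n+2}$ | $(2,2,n)$ | $(m,m,m)$ | $\mu_{\gcd(m,2)}\times\mu_{\gcd(m,n,2)}$ |
| $E^m_{n+3}$, $n=3,4,5$ | $(2,3,n)$ | $(m,m,m)$ | $\mu_{\gcd(m,6-n)}$ |
| $B^m_n$ | $(2,2,n)$ | $(m+1,m+1,m)$ | $\mu_{\gcd(m+1,2)}$ |
| $CD^m_n$ | $(2,2,2n-2)$ | $(m,m+1,m+n-1)$ | $\mu_{\gcd(m+n-1,2)}$ |
| $BT^{2m+1}_n$ | $(2,2,2n+1)$ | $(0,1,m-n)$ | $1$ |
| $F^m_{41}$ | $(2,3,4)$ | $(m+1,m,m+2)$ | $1$ |
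| $G^m_{21}$ | $(2,3,3)$ | $(m,m+1,m-1)$ | $1$ |

**Quivers.** The four propositions of [CI] correspond to the following choices of $f$, written up to a constant.

* *Proposition 5.3.* For trivial $\eta$, take $f=F$. Then $H=G_1$, and $\rho$ is the shift by $a$ combined with tensoring by $\varphi^{-1}$.
* *Proposition 6.1.* For $\varphi=1$, take $F=\omega^m$, where $\omega$ is a $G_1$-invariant form of degree $2$, and take $f=\omega^{m/d}$. Then $\rho$ is the shift by $2m/d$ combined with conjugation by $g$.
* *Proposition 6.2.* Here $d=2$, and we use suitable coordinates with $X_3=xy$. In type $B$, take $F=(xy)^m$ and $f=x(xy)^{(m-1)/2}$. Then $H$ is cyclic of order $2n$, and $kf$ is faithful. In type $CD$, take
$$F=(x^{2n-2}-y^{2n-2})(xy)^{m-n+1},\qquad f=(x^{n-1}-y^{n-1})(xy)^{(m-n+1)/2}.$$
Then $H$ has type $D_{n+1}$, and a generator of its diagonal subgroup acts on $kf$ by $-1$.
* *Proposition 6.3.* For diagonal $G$, take $F=x^{b_1}y^{b_2}$ and $f=x^{b_1/d}y^{b_2/d}$. The multiplier is $\mu_{\gcd(e_1,e_2)}$, and
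$$\mathrm{McK}_\eta(G)=\mathbb Z^2\big/\tfrac1dL .$$
Here $L=\langle(N,-N),(b_1,b_2)\rangle$ is the lattice of exponents of invariant Laurent monomials. In [CI] no closed formula is given for this case.

**Ramification.** One substitutes the table into Theorem 2(c). In case 1, $W$ is the group fixing $Y_1$ and $Y_2$. For example, $G^1_{21}$ has $e=(1,1,3)$ and $q=(2,3,1)$. Its ramification curve is therefore $u^2+v^3=0$, with index $3$.

In case 2, the equations $p_i=e_iq_i$ leave three possibilities:

* $W=1$;
* $p=(2,2,n)$ and $W=\mu_{e_3}\times\mu_{e_3}$;
* $p=(2,3,4)$, $e=(1,1,2)$ and $W=G(4,2,2)$.

The last is $F^m_{41}$ with $\gcd(m,12)=4$. There $G/W$ maps onto $S_3$. So the corresponding entry $3m$ in the appendix of [CI] must be read as the order of $G/W$, and not as a cyclic group.

## 5. The secondary results

Here we also use the criterion on which [CI] relies. A normal order has finite representation type if and only if its centre, with the ramification divisor $D=\sum(1-1/e_C)C$, is Kawamata log terminal (klt) [CI05, Proposition 3.15; CHI, Theorem 5.4]. Put $R=k[[u,v]]$.

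### Smooth centres

**Proposition 3** (compare [CI, Theorem 7.2]). *Let $D=\sum(1-1/e_C)C$, with positive integers $e_C$. The pair $(\operatorname{Spec}R,D)$ is klt if and only if, in suitable coordinates, $D$ consists of the curves*
$$u=0,\qquad v=0,\qquad u^{q_1}+v^{q_2}=0$$
*with indices $e_1,e_2,e_3\ge1$, where $\gcd(q_1,q_2)=1$ and $p=(e_1q_1,e_2q_2,e_3)$ is Platonic. Every such $D$ is the ramification divisor of a reflection group.*

*Proof.* A pair is klt if and only if a normal Galois cover with exactly its ramification indices is klt [KM, Proposition 5.20]. A Gorenstein surface germ is klt if and only if it is smooth or Du Val.

Suppose $D\ne0$ is klt, with reduced support $C=\{h=0\}$. Since $\frac12C\le D$, the double cover $R[\sqrt h]$ is smooth or Du Val. So $C$ is smooth or a simple curve singularity (see [BHPV, §§II.8, III.7]). The normal forms of the simple curves all have the required shape:

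| curve | equation | $p$ |
|---|---|---|
| $D_{2r+2}$ | $uv(u^r+v)$ | $(re_1,e_2,e_3)$ |
| $D_{2r+3}$ | $u(u^{2r+1}+v^2)$ | $((2r+1)e_1,2,e_3)$ |
| $E_6$ | $u^4+v^3$ | $(4,3,e_3)$ |
| $E_7$ | $v(u^3+v^2)$ | $(3,2e_2,e_3)$ |
| $E_8$ | $u^5+v^3$ | $(5,3,e_3)$ |

Types $A_{2r-1}$ and $A_{2r}$ are the first two rows with the factor $u$ omitted and $e_1=1$.

For any $D$ of this shape, adjoining $e_i$-th roots of the three equations gives the surface $X_1^{p_1}+X_2^{p_2}+X_3^{p_3}=0$. It is smooth or Du Val exactly when $p$ is Platonic. This proves the criterion.

If some $p_i=1$, then $D$ has normal crossings and comes from a diagonal reflection group. Otherwise choose $c_1,c_2$ with $c_1q_2+c_2q_1=1$. By Theorem 2(c), the group with symbol $(p;e_1c_1,e_2c_2,0)$ is a reflection group with ramification divisor $D$. ∎

### Noncommutative plane curves

Let $\theta$ be a primitive $e$-th root of unity, and let $k_\theta[[x,y]]$ be the power series ring with $yx=\theta xy$. Up to Morita equivalence, a terminal $R$-order is the ring $B_{e,ne}$ of $n\times n$ matrices over $k_\theta[[x,y]]$ that are upper triangular modulo $y$ [CI05, §2]. Here $u=x^e$ and $v=y^e$.

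We replace it by a crossed product. Let $S_0=k[[s_1,s_2]]$, with $u=s_1^e$ and $v=s_2^{ne}$. Choose $\xi$ of order $ne$ with $\xi^n=\theta^{-1}$. Let $G_0=\mu_e\times\mu_{ne}$ be generated by $\sigma=\operatorname{diag}(\theta,1)$ and $\tau=\operatorname{diag}(1,\xi)$. Put $B=S_0*_\beta G_0$, where the twisting is $\tau\sigma=\theta\sigma\tau$ and $\sigma^e=\tau^{ne}=1$.

The averaging idempotent $\varepsilon$ of $\langle\sigma\rangle$ is full, since its distinct conjugates under $\langle\tau\rangle$ sum to $1$. The ring $\varepsilon B\varepsilon$ is topologically generated by $x=s_1\tau$, $s_2$ and $\tau^e$. The $n$ primitive idempotents of $k[\tau^e]$ commute with $x$ and are permuted cyclically by $s_2$. The resulting matrix decomposition is $B_{e,ne}$, with $y=s_2^n$. So $B$ is Morita equivalent to $B_{e,ne}$ over $R$.

**Proposition 4** (compare [CI, Theorem 10.3 and Corollaries 10.4–10.5]). *Let $h\in R$ be a nonzero nonunit. Then $B/(h)$ has finite representation type if and only if $h$ is reduced, shares no component with the ramification divisor of $B$, and*
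$$D=(1-\tfrac1e)\{u=0\}+(1-\tfrac1{ne})\{v=0\}+\tfrac12\{h=0\}$$
*is as in Proposition 3.*

*In that case the reflection group $G$ of $D$ maps onto $G_0$. Let $\eta$ be the inflation of $\beta$. The AR quiver of $B/(h)$ is obtained from $\mathrm{McK}_\eta(G)$ by deleting the vertices inflated from $G_0$.*

*Proof.* As in [CI], we use the matrix factorisations of Eisenbud [E] and Knörrer [Kn]. Put
$$S_1=S_0[T]/(T^2-h),\qquad \Lambda=S_1*_\beta(G_0\times\mu_2),$$
where $\mu_2$ changes the sign of $T$. By Maschke's theorem, maximal Cohen–Macaulay (MCM) $B$-modules are projective. The indecomposable ones are the $S_0\otimes U$, with $U$ an irreducible $\beta$-representation. So an MCM $\Lambda$-module is a sum $P_+\oplus P_-$ of projective $B$-modules, with $T$ mapping each into the other and $T^2=h$.

Consider the functor $P\mapsto P_-/TP_+$ to MCM $B/(h)$-modules. It is essentially surjective, because such a module has a projective $B$-resolution $0\to P_+\to P_-$ with $hP_-\subset P_+$. It is full, because maps lift to resolutions. It kills a map $P\to P'$ exactly when the image lies in $P'_+\oplus TP'_+=S_1\otimes_{S_0}P'_+$.

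Thus the category of MCM $B/(h)$-modules is the quotient of that of $\Lambda$ by the finitely many objects $S_1\otimes U$. One has finite type if and only if the other does. The AR quiver of the quotient is obtained by deleting these objects.

By Auslander's theorem [Au], finite type forces $B/(h)$ to be semisimple at the minimal primes of $R/(h)$. So $h$ must be reduced and prime to the ramification divisor of $B$. Assume this. Then $S_1$ is a normal domain, and the Maschke argument of §2 shows that $\Lambda$ is a normal order with ramification divisor $D$. Proposition 3 now gives the criterion.

Finally, write $R=\hat S^G$ with $\hat S=k[[x,y]]$. This ring is factorial and its units have roots of every order. So it contains $u^{1/e}$, $v^{1/ne}$ and $\sqrt h$. Hence $S_1=\hat S^{G'}$ for a normal subgroup $G'$ with $G/G'=G_0\times\mu_2$.

The two covers of $R$ have the same ramification indices, so $G'$ acts freely on the punctured spectrum of $\hat S$. MCM modules are the same as vector bundles on punctured spectra. By Galois descent, $M\mapsto M^{G'}$ is therefore an equivalence from MCM $\hat S*_\eta G$-modules to MCM $\Lambda$-modules. For $U$ inflated from $G_0$, it sends the vertex $\hat S\otimes U$ to $S_1\otimes U$. These are exactly the deleted objects. ∎

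The explicit list of curves follows by assigning the ramification lines of $B$ to smooth branches in the table of Proposition 3. In each row below, finite type holds exactly when the triple, if one is shown, is Platonic. No other curves have finite type.

| $B$ | the curve $h=0$ | triple |
|---|---|---|
| $e=n=1$ | smooth or simple | no condition |
| $e=1<n$ | type $A_j$, not tangent to $v=0$ | no condition |
| $e=1<n$ | smooth, meeting $v=0$ with multiplicity $r$ | $(r,n,2)$ |
| $e=1<n$ | a node, with branches meeting $v=0$ with multiplicities $r,1$ | $(2r,n,2)$ |
| $e=1<n$ | an ordinary cusp tangent to $v=0$ | $(3,2n,2)$ |
| $e>1$ | smooth, meeting $u=0$, $v=0$ with multiplicities $r,1$ | $(rne,e,2)$ |
| $e>1$ | smooth, meeting $u=0$, $v=0$ with multiplicities $1,r$ | $(re,ne,2)$ |

Proposition 3 supplies the group $G$, and Theorem 2(b) then computes the quiver.

## References

[A] M. Artin, *Two dimensional orders of finite representation type*, Manuscripta Math. 58 (1987).

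[ABHW] I. Arzhantsev, L. Braun, J. Hausen, M. Wrobel, *Log terminal singularities, platonic tuples and iteration of Cox rings*, arXiv:1703.03627.

[AR] M. Auslander, I. Reiten, *McKay quivers and extended Dynkin diagrams*, Trans. Amer. Math. Soc. 293 (1986).

[Au] M. Auslander, *Isolated singularities and existence of almost split sequences*, in Lecture Notes in Math. 1178, Springer, 1986.

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[CHI] D. Chan, P. Hacking, C. Ingalls, *Canonical singularities of orders over surfaces*, Proc. London Math. Soc. 98 (2009).

[CI] D. Chan, C. Ingalls, *Low dimensional orders of finite representation type*, arXiv:1805.09356.

[CI05] D. Chan, C. Ingalls, *The minimal model program for orders over surfaces*, Invent. Math. 161 (2005).

[E] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980).

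[IW] O. Iyama, M. Wemyss, *Weighted projective lines and rational surface singularities*, arXiv:1606.09445.

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[Kn] H. Knörrer, *Cohen–Macaulay modules on hypersurface singularities I*, Invent. Math. 88 (1987).

[M] J. McKay, *Graphs, singularities, and finite groups*, Proc. Sympos. Pure Math. 37 (1980).

[P] H. Pinkham, *Normal surface singularities with $\mathbb C^*$ action*, Math. Ann. 227 (1977).

[RV] I. Reiten, M. Van den Bergh, *Two-dimensional tame and maximal orders of finite representation type*, Mem. Amer. Math. Soc. 80 (1989), no. 408.

[Sp] T. A. Springer, *Invariant Theory*, Lecture Notes in Math. 585, Springer, 1977.
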